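\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hess}{\operatorname{Hess}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\vbn}{\mathcal{E}}
\newcommand{\vcomp}{C_{c}^{\infty}(\mathcal{E})}
\newcommand{\mcomp}{C_{c}^{\infty}(M)}
\newcommand{\hmax}{H_{p,\max}}
\newcommand{\hmin}{H_{p,\min}}
\newcommand{\vep}{\varepsilon}

\begin{document}

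\title[Sectoriality and Ornstein--Uhlenbeck semigroups]{Sectoriality and generalized Ornstein--Uhlenbeck semigroups in weighted $L^p$-spaces on complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nabla$ be a metric connection on a Hermitian bundle $\vbn$ over a complete Riemannian manifold, let $d\mu=e^{-\phi}d\nu_g$ with $\phi$ smooth, and let $P$ be the sum of $\nabla^\dagger\nabla$, a smooth first-order operator and a locally bounded potential. For $1<p<\infty$ we prove that the maximal realization of $-P$ in $L^p_\mu(\vbn)$ generates an analytic semigroup which is quasi-contractive in a sector if and only if the numerical range of $P$ on test sections lies in a sector. In that case the test sections form a core. No growth or curvature condition is imposed. For generalized Ornstein--Uhlenbeck operators we deduce that generation for all connections is equivalent to one scalar inequality of Hardy type. For a minorant $h$ with $|dh|\le\gamma h^{3/2}+C$ we prove coercive estimates for every $\gamma>0$, with the optimal range of powers of $h$. Finally, we construct a smooth drift for which $P$ has a realization generating an analytic Markov semigroup although its minimal and maximal realizations differ. Thus quasi-contractivity in a sector cannot be replaced by analyticity and contractivity for real times.
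\end{abstract}

\maketitle

\section{Introduction}

A basic question about the generalized Ornstein--Uhlenbeck operator
\[
u\mapsto-\textstyle\sum_j\partial_j^2u+\operatorname{grad}\phi\cdot\operatorname{grad}u-X\cdot\operatorname{grad}u+Vu
\]
is for which unbounded $\phi$, $X$ and $V$ it gives rise to an analytic semigroup in $L^p(\RR^n,e^{-\phi}dx)$. Metafune, Pr\"uss, Rhandi and Schnaubelt~\cite{MPRS} found pointwise sufficient conditions. These were extended by Kojima and Yokota~\cite{KY} and weakened by Sobajima and Yokota~\cite{SY}, who built on~\cite{So}. Using the results of~\cite{Mi} for $\phi=0$, Milatovic and Saratchandran~\cite{MS} treated the expression
\begin{equation}\label{E:OU}
P^\nabla u=\nabla^\dagger\nabla u+\nabla_{(d\phi)^\sharp}u-\nabla_Xu+Vu
\end{equation}
on a Hermitian bundle over a complete manifold, where $X$ is real and $V$ is self-adjoint with $V\ge h\ge0$. Their main theorem, \cite[Theorem 2.1]{MS}, has two parts. Under pointwise bounds on $\hess\phi$, $\div X$ and $|X|$, the maximal realization $\hmax$ is the closure of the minimal one, and $-\hmax$ generates a quasi-contractive analytic semigroup. If also $|dh|\le\gamma h^{3/2}+C$ with $\gamma$ sufficiently small, then $\|hu\|_p\le C\|(\hmax+\lambda)u\|_p$. We recall their hypotheses in section~\ref{SS:pointwise}.

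In this article we replace these hypotheses by a necessary and sufficient condition. By the Lumer--Phillips theorem, a semigroup can be quasi-contractive in a sector only if the $L^p$-numerical range of the expression on test sections lies in a sector. Part (i) of theorem~\ref{T:main} says that on a complete manifold nothing more is needed, either for generation or for the core property. This holds for every weight and for complex, matrix-valued lower order terms. For \eqref{E:OU}, theorem~\ref{T:hardy} turns the condition into a scalar inequality, which identifies exactly the triples $(\phi,X,h)$ for which the first conclusion of \cite[Theorem 2.1]{MS} holds for all bundles, connections and potentials $V\ge h$.

For symmetric operators in $L^2$, theorem~\ref{T:main}(i) is the Povzner--Wienholtz theorem that semiboundedness implies essential self-adjointness; see \cite{Wi,Si} and, on manifolds, \cite{BMS,GK}. A version for accretive Schr\"odinger operators in $L^2(\RR)$ is in~\cite{MM}, and the case of the Laplacian in $L^p$ is due to Strichartz~\cite{St}. The difficulty with a first-order term is that its commutator with a cut-off function is unbounded. In \cite{So,Mi} this commutator is controlled by pointwise assumptions (which also cover some non-sectorial operators). We control it by the sector condition itself. The expression $e^{z\psi}Pe^{-z\psi}$ is a quadratic polynomial in $z$, and it is isometrically equivalent to $P$ for imaginary $z$. This gives a sharp lower bound for real $z$. Exponential conjugation is the classical device of Agmon and Davies (see~\cite{Da}), and substitutions $u\mapsto e^{i\psi}u$ were used to study accretivity by Maz'ya and Verbitsky~\cite{MV}.

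The same lower bound gives part (ii) of theorem~\ref{T:main}. If $P-h$ is sectorial with half-angle $\omega$, then, whatever the size of $\gamma$, we have $h^su\in L^p_\mu$ for all $u\in\dom(\hmax)$ provided that
\[
\frac1p\le s\le1,\qquad s<\frac1p+\frac{\cos\omega}{\gamma}.
\]
Theorem~\ref{T:sharp} shows that the last inequality cannot be relaxed, even to an equality. The smallness condition on $\gamma$ in \cite{MPRS,SY,MS} arises as the case $s=1$. In corollary~\ref{C:pointwise} we recover both parts of \cite[Theorem 2.1]{MS}, with weaker hypotheses in the first part and a larger range of parameters in the second. For $p\le2$ we also remove the assumptions on the Ricci curvature and the injectivity radius from \cite[Theorem 2.3(i)]{MS}.

One may ask whether analyticity alone forces the core property. Theorem~\ref{T:counter} shows that it does not, even for a Markov semigroup on a flat cylinder. The drift is modeled on a lacunary shear flow. Enhanced dissipation by Weierstrass-type shear flows was proved by Wei~\cite{We}; see also \cite{CCW} and, for very rough flows, \cite{RR}. That mechanism is behind our lemma~\ref{L:shear}, which we prove directly.

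Section~\ref{S:results} fixes the notation and states the results. Section~\ref{S:prelim} contains a truncation lemma and the weighted inequality on which the main theorem rests. The two parts of theorem~\ref{T:main} are proved in sections~\ref{S:i} and~\ref{S:ii}. Sections~\ref{S:hardy} and~\ref{S:cor} treat the conditions on the coefficients, and sections~\ref{S:sharp} and~\ref{S:counter} contain the two examples.

\section{Notations and Results}\label{S:results}

\subsection{Basic Notations}
Throughout, $(M,g)$ is a connected, geodesically complete Riemannian manifold without boundary, with volume measure $\nu_g$ and non-negative scalar Laplacian $\Delta$. We fix a real $\phi\in C^\infty(M)$ and put $d\mu=e^{-\phi}d\nu_g$ and $\div_\mu X=\div X-X\phi$. Next, $\vbn$ is a Hermitian bundle of finite rank, whose fiber product $\langle\cdot,\cdot\rangle$ is linear in the first variable, and $\nabla$ is a smooth metric connection on $\vbn$. The norms $\|\cdot\|_p$, the pairing $(u,v)=\int\langle u,v\rangle\,d\mu$, and integrals with no measure indicated all refer to $\mu$. We always assume $1<p<\infty$ and put
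\[
q=\frac p{p-1},\qquad J_pu=|u|^{p-2}u,
\]
with $J_pu=0$ where $u=0$. The map $J_p\colon L^p_\mu(\vbn)\to L^q_\mu(\vbn)$ is continuous, and its inverse is $J_q$.

\subsection{Differential Expressions and Their Realizations}
Let $\nabla^\dagger$ be the formal adjoint of $\nabla$ with respect to $\nu_g$, and let $L=\nabla^\dagger\nabla+\nabla_{(d\phi)^\sharp}$. Then $(Lu,v)=(\nabla u,\nabla v)$ for $u,v\in\vcomp$. On functions, $L$ means $\Delta+(d\phi)^\sharp$. We consider
\begin{equation}\label{E:P}
Pu=Lu+B\nabla u+Vu,
\end{equation}
where $B$ is any smooth section of $\operatorname{Hom}(T^*M\otimes\vbn,\vbn)$ and $V\in L^\infty_{\loc}(\End\vbn)$. The notation $P^\nabla$ is reserved for the special case \eqref{E:OU}, with $X$ a smooth real vector field and $V$ self-adjoint. The formal adjoint $P'$ of $P$ with respect to $\mu$ again has the form \eqref{E:P}.

The operators $\hmin$ and $\hmax$ in $L^p_\mu(\vbn)$ act as $P$ on the domains $\vcomp$ and $\{u\in L^p_\mu(\vbn)\colon Pu\in L^p_\mu(\vbn)\}$, where $Pu$ is a distribution. We write $H'_{q,\min}$ and $H'_{q,\max}$ for the realizations of $P'$ in $L^q_\mu(\vbn)$. By definition, $\hmax$ is the adjoint of $H'_{q,\min}$, and $H'_{q,\max}$ is the adjoint of $\hmin$.

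\subsection{The Sector Condition}
For $0\le\omega<\pi/2$ let
\[
\Sigma_\omega=\{z\in\mathbb C\colon \RE z\ge0,\ |\IM z|\le\tan\omega\,\RE z\}.
\]
Given $\lambda\in\RR$, we say that $P$ \emph{satisfies $S_p(\omega,\lambda)$} if
\[
((P+\lambda)u,J_pu)\in\Sigma_\omega\qquad\text{for all }u\in\vcomp.
\]
This condition is preserved when $\omega$ or $\lambda$ increases. A $C_0$-semigroup $T$ has \emph{type $(\omega,\lambda)$} if it extends analytically to $|\arg z|<\pi/2-\omega$ and satisfies $\|T(z)\|\le e^{\lambda\RE z}$ there. We call $T$ \emph{quasi-contractive in a sector} if it has some type $(\omega,\lambda)$. The semigroups obtained in \cite[Theorem 2.1]{MS} are of this kind; see section 4 of that paper.

\subsection{Statement of the Semigroup Generation Result}

\begin{theorem}\label{T:main}
Let $P$ be as in \eqref{E:P}, let $0\le\omega<\pi/2$, and let $\lambda_0\in\RR$.
\begin{enumerate}
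\item[(i)] The following are equivalent:
\begin{enumerate}
\item[(a)] $P$ satisfies $S_p(\omega,\lambda_0)$;
\item[(b)] some extension of $-\hmin$ generates a semigroup of type $(\omega,\lambda_0)$;
\item[(c)] $\overline{\hmin}=\hmax$, and $-\hmax$ generates a semigroup of type $(\omega,\lambda_0)$.
\end{enumerate}
\item[(ii)] Let $0\le h\in C^1(M)$ satisfy $|dh|\le\gamma h^{3/2}+\beta_3$, where $\gamma>0$ and $\beta_3\ge0$, and assume that $P-h$ satisfies $S_p(\omega,\lambda_0)$. If $0\le\sigma\le1/q$ and $\sigma\gamma<\cos\omega$, then
\begin{equation}\label{E:coercive}
\Big(1-\frac{\sigma^2\gamma^2}{\cos^2\omega}\Big)\|h^{1/p+\sigma}u\|_p\le\|(\hmax+\lambda)u\|_p
\end{equation}
for all $u\in\dom(\hmax)$ and $\lambda\ge\lambda_0+\max\{1,(\beta_3/\gamma)^{2/3}\}$. In particular, $hu\in L^p_\mu(\vbn)$ for all $u\in\dom(\hmax)$ if $\gamma<q\cos\omega$.
\end{enumerate}
\end{theorem}

For $p=2$, part (i) implies that on a complete manifold the sectorial realization of $\nabla^\dagger\nabla$ plus a first-order operator, for which a Feynman--Kac formula is given in~\cite{BG}, always has $\vcomp$ as an operator core.

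\subsection{A Criterion in Terms of the Coefficients}
For real $h\in L^\infty_{\loc}(M)$ and real $w\in\mcomp$ put
\[
Q_h(w)=\int\Big(\frac4{pq}|dw|^2+\Big(h+\frac1p\div_\mu X\Big)w^2\Big),\qquad
Dw=\frac{2(p-2)}p\,dw-wX^\flat .
\]
Forms such as $Q_h$ govern quasi-contractivity for real times in the scalar theory of Sobol and Vogt~\cite{SV}. We consider the following condition:
\begin{equation}\label{E:H}
Q_{h+\lambda}(w)\ge0\quad\text{and}\quad\|Dw\|_2^2\le4\tan^2\omega\;Q_{h+\lambda}(w)
\end{equation}
for all real $w\in\mcomp$.

\begin{theorem}\label{T:hardy}
Let $X$ be a smooth real vector field and let $h\in L^\infty_{\loc}(M)$ be real.
\begin{enumerate}
\item[(i)] Suppose that \eqref{E:H} holds for some $0\le\omega<\pi/2$ and $\lambda\in\RR$. Then $P^\nabla$ satisfies $S_p(\omega,\lambda)$ for every $(\vbn,\nabla)$ and every self-adjoint $V\in L^\infty_{\loc}(\End\vbn)$ with $V\ge h$. Hence $\overline{\hmin}=\hmax$, and $-\hmax$ generates a semigroup of type $(\omega,\lambda)$.
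\item[(ii)] Suppose that \eqref{E:H} fails for all $\omega$ and $\lambda$. Then the trivial line bundle has a metric connection for which, with $V=h$, no extension of $-\hmin$ generates a semigroup that is quasi-contractive in a sector.
\end{enumerate}
\end{theorem}

If $X=0$ and $h=0$, then \eqref{E:H} holds with $\lambda=0$ and with the usual angle $\omega_p$ of the Laplacian in $L^p$:
\[
\tan\omega_p=\frac{|p-2|}{2\sqrt{p-1}},\qquad\frac1{\cos^2\omega_p}=\frac{pq}4 .
\]

\subsection{Pointwise Assumptions on $V$, $X$, and $\phi$}\label{SS:pointwise}
Let $0\le h\in C^1(M)$. Besides the smoothness of $\phi$ and $X$, the hypotheses of~\cite{MS} are the following, with the labels used there:
\begin{enumerate}
\item[(A2)] for each $\vep>0$ there is $C_\vep$ with $|\hess\phi|\le\vep|d\phi|^2+C_\vep$;
\item[(A3)] $\div_\mu X+\theta h\ge-\beta_1$, where $\theta,\beta_1\in\RR$;
\item[(A4)] $|X|\le\kappa(|d\phi|^2+h+\beta_2)^{1/2}$, where $\kappa,\beta_2\ge0$;
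\item[(A5)] $|dh|\le\gamma h^{3/2}+\beta_3$, where $\gamma>0$ and $\beta_3\ge0$;
\item[(A6)] $\theta/p+(p-1)\gamma(\kappa/p+\gamma/4)<1$.
\end{enumerate}
We also use two variants:
\begin{enumerate}
\item[(A2$'$)] $-\Delta\phi\le a|d\phi|^2+b(1+h)$ for some $a<1$ and $b\ge0$;
\item[(A4$'$)] $|X|\le\kappa(h+\beta_2)^{1/2}$.
\end{enumerate}
The one-sided condition (A2$'$) is weaker than (A2). For example, $\phi(z)=\RE\sin(z^2)$ on $\mathbb C$ satisfies (A2$'$), being harmonic, but its Hessian is unbounded on its critical set.

\begin{cor}\label{C:pointwise}
Consider $P^\nabla$ with $V\ge h$, and assume (A3) with $\theta<p$.
\begin{enumerate}
\item[(i)] Assume either (A2$'$) and (A4), or (A4$'$) alone. Then $\overline{\hmin}=\hmax$, and $-\hmax$ generates a semigroup that is quasi-contractive in a sector.
\item[(ii)] Assume (A5), and either (A2) and (A4), or (A4$'$) alone. Let $0<\sigma\le1/q$ satisfy
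\[
c_\sigma:=1-\frac\theta p-\sigma\kappa\gamma-\frac{pq}4\sigma^2\gamma^2>0 .
\]
Then $c_\sigma\|h^{1/p+\sigma}u\|_p\le C\|(\hmax+\lambda)u\|_p$ on $\dom(\hmax)$ for all large $\lambda$. For $\sigma=1/q$ the condition $c_\sigma>0$ is (A6), and one can take $C=1+p\kappa\gamma$, or $C=1$ under (A4$'$).
\item[(iii)] Let $p\le2$, and assume (A2)--(A6) and $V\le\zeta h$ for a constant $\zeta$. Then for $u\in\dom(\hmax)$ each of the four terms in \eqref{E:OU} belongs to $L^p_\mu(\vbn)$.
\end{enumerate}
\end{cor}

The case $\sigma=1/q$ of (ii) under (A2) and (A4) is \cite[Theorem 2.1(ii)]{MS}.

\subsection{Optimality}
The first example shows that the range of $\sigma$ in theorem~\ref{T:main}(ii) is exact.

\begin{theorem}\label{T:sharp}
Let $\omega_p\le\omega<\pi/2$ and $\gamma>0$, and put $\sigma=\gamma^{-1}\cos\omega$. On the Euclidean line there are a scalar expression $P$ of the form \eqref{E:OU} with smooth real coefficients and a smooth $h\ge1$ with the following properties: $P-h$ satisfies $S_p(\omega,0)$, we have $|dh|\le\gamma h^{3/2}$, and $h^{1/p+\sigma}u\notin L^p_\mu$ for some $u\in\dom(\hmax)$.
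\end{theorem}

The second shows that the bound for complex times in theorem~\ref{T:main}(i)(b) is essential.

\begin{theorem}\label{T:counter}
Let $\TT=\RR/2\pi\mathbb Z$, let $M=\RR\times\TT$ be the flat cylinder with coordinates $(r,y)$, and let $\phi=\log(\frac12\cosh r)$. There is a smooth real vector field $X$ with $\div_\mu X=0$ such that the scalar expression $P=L-X$ has the following properties for every $1<p<\infty$:
\begin{enumerate}
\item[(i)] an extension of $-\hmin$ generates an analytic $C_0$-semigroup $T$ on $L^p_\mu(M)$, and $T(t)$ is a positive contraction with $T(t)1=1$ for all $t\ge0$;
\item[(ii)] $\overline{\hmin}\ne\hmax$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{S:prelim}

\subsection{Standard Facts}\label{SS:facts}
We use three standard facts.
\begin{enumerate}
\item[(f1)] Let $A$ be densely defined in $L^p_\mu(\vbn)$. Then $-A$ generates a semigroup of type $(\omega,0)$ if and only if $1+A$ is onto and $(Au,J_pu)\in\Sigma_\omega$ for all $u\in\dom(A)$. This is the Lumer--Phillips theorem for a sector; see \cite[Section I.5]{Go}.
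\item[(f2)] $\dom(\hmax)\subset W^{2,p}_{\loc}(\vbn)$. This is interior regularity for the elliptic operator $P-V$, which has smooth coefficients.
\item[(f3)] Since $M$ is complete, there are $\chi_k\in\mcomp$ with $0\le\chi_k\le1$, $\chi_k\to1$ pointwise, and $\|d\chi_k\|_\infty\to0$.
\end{enumerate}
We also need the product rule: for a smooth complex function $f$,
\begin{equation}\label{E:product}
P(fu)=fPu-2\nabla_{(df)^\sharp}u+B(df\otimes u)+(Lf)u .
\end{equation}

\subsection{Truncation and Duality}
Fix a smooth $\eta\colon\RR\to[0,1]$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, all of whose positive powers are smooth. One can take $\eta(t)=e(t-1)/(e(t-1)+e(2-t))$, where $e(t)=\exp(-1/t)$ for $t>0$ and $e(t)=0$ otherwise. For scalar functions, parts (a) and (b) below are well known; see~\cite{MSp}.

\begin{lemma}\label{L:trunc}
Let $u\in\vcomp$ and $u_\vep=\eta(|u|/\vep)u$. Then:
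\begin{enumerate}
\item[(a)] $\int_{\{u\ne0\}}|u|^{p-2}|\nabla u|^2<\infty$;
\item[(b)] $(Lu,\rho J_pu)=\int_{\{u\ne0\}}\langle\nabla u,\nabla(\rho J_pu)\rangle$ for all real $\rho\in C^1(M)$;
\item[(c)] $u_\vep$ and $J_pu_\vep$ belong to $\vcomp$, and $(Pu_\vep,J_pu_\vep)\to(Pu,J_pu)$ as $\vep\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear for $p\ge2$. For $p<2$ let $r_\tau=(|u|^2+\tau)^{1/2}$ with $\tau>0$. Since $|dr_\tau|\le|\nabla u|$,
\begin{align*}
(p-1)\int r_\tau^{p-2}|\nabla u|^2&\le\int r_\tau^{p-2}\big(|\nabla u|^2+(p-2)|dr_\tau|^2\big)\\
&=\RE(Lu,r_\tau^{p-2}u)\le\int|Lu||u|^{p-1}.
\end{align*}
Monotone convergence as $\tau\to0$ gives (a).

Let $f=\eta(|u|/\vep)$ and $Z_\vep=\{\vep\le|u|\le2\vep\}$. By (a), $I_\vep:=\int_{Z_\vep}|u|^{p-2}|\nabla u|^2\to0$. Both $df$ and $Lf$ vanish off $Z_\vep$. Write $f$ as a smooth function of $|u|^2/\vep^2$ and use $L|u|^2=2\RE\langle Lu,u\rangle-2|\nabla u|^2$. This gives
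\[
|df|\le C\vep^{-1}|\nabla u|,\qquad|Lf|\le C(\vep^{-1}+\vep^{-2}|\nabla u|^2),
\]
with $C$ independent of $\vep$. In the identity $(Lu,f\rho J_pu)=(\nabla u,\nabla(f\rho J_pu))$ the term containing $df$ is therefore $O(I_\vep)$, and (b) follows by dominated convergence.

The section $J_pu_\vep=f^{p-1}J_pu$ is smooth by the choice of $\eta$. By \eqref{E:product}, $Pu_\vep-fPu$ vanishes off $Z_\vep$ and is bounded by $C(1+\vep^{-1}|\nabla u|^2)$. Hence
\[
(Pu_\vep,J_pu_\vep)=(f^pPu,J_pu)+O(\vep^{p-1}+I_\vep),
\]
which proves (c).
\end{proof}

\begin{lemma}\label{L:dual}
If $P$ satisfies $S_p(\omega,0)$, then $P'$ satisfies $S_q(\omega,0)$.
\end{lemma}

\begin{proof}
Let $v\in\vcomp$. Then $u=J_qv_\vep\in\vcomp$ and $J_pu=v_\vep$, so
\[
(P'v_\vep,J_qv_\vep)=\overline{(Pu,J_pu)}\in\Sigma_\omega .
\]
Now apply lemma~\ref{L:trunc}(c) to $P'$ and $q$.
\end{proof}

\subsection{A Weighted Inequality}

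\begin{lemma}\label{L:parabola}
Let $F(z)=a+bz-cz^2$ with $a,b\in\mathbb C$ and $c\ge0$. If $F(it)\in\Sigma_\omega$ for all $t\in\RR$, then $\RE F(1)\ge-c/\cos^2\omega$.
\end{lemma}

\begin{proof}
We may assume $k=\tan\omega>0$, since the case $\omega=0$ follows by taking a limit. Then
\begin{align*}
2k|\RE b|&=|\IM F(ik)-\IM F(-ik)|\\
&\le k\big(\RE F(ik)+\RE F(-ik)\big)=2k(\RE a+ck^2).
\end{align*}
Thus $\RE F(1)=\RE a+\RE b-c\ge-c(1+k^2)$.
\end{proof}

\begin{prop}\label{P:key}
Assume that $P$ satisfies $S_p(\omega,0)$. Then for all $u\in W^{2,p}_{\loc}(\vbn)$ and all real $\chi\in C^1_c(M)$,
\begin{equation}\label{E:key}
\RE\int\chi^2\langle Pu,J_pu\rangle\ge-\frac4{p^2\cos^2\omega}\int|d\chi|^2|u|^p .
\end{equation}
\end{prop}

\begin{proof}
Neither side changes if we multiply $u$ by a test function equal to $1$ near $\supp\chi$. For supports in a fixed compact set, both sides are continuous in $u\in W^{2,p}$ and in $\chi\in C^1$. So we may assume $u\in\vcomp$ and $\chi\in\mcomp$.

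For $\delta>0$ put $\psi=p^{-1}\log(\chi^2+\delta)$ and $v=e^\psi u$, and define
\[
F(z)=\big(e^{z\psi}P(e^{-z\psi}v),J_pv\big),\qquad z\in\mathbb C .
\]
By \eqref{E:product},
\[
e^{z\psi}P(e^{-z\psi}v)=Pv+z\big(2\nabla_{(d\psi)^\sharp}v-B(d\psi\otimes v)-(L\psi)v\big)-z^2|d\psi|^2v .
\]
Hence $F$ has the form required in lemma~\ref{L:parabola}, with
\[
c=\int|d\psi|^2|v|^p=\frac4{p^2}\int\frac{\chi^2|d\chi|^2}{\chi^2+\delta}|u|^p\le\frac4{p^2}\int|d\chi|^2|u|^p .
\]
For real $t$ we have $J_p(e^{-it\psi}v)=e^{-it\psi}J_pv$, and therefore
\[
F(it)=\big(P(e^{-it\psi}v),J_p(e^{-it\psi}v)\big)\in\Sigma_\omega .
\]
Finally, $F(1)=\int(\chi^2+\delta)\langle Pu,J_pu\rangle$. Apply lemma~\ref{L:parabola} and let $\delta\to0$.
\end{proof}

\section{Proof of Part (i) of Theorem~\ref{T:main}}\label{S:i}

Replacing $P$ by $P+\lambda_0$, we assume $\lambda_0=0$. Clearly (c) implies (b), and (b) implies (a) by (f1).

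Assume (a), and let $u\in\dom(\hmax)$. By (f2) we can apply \eqref{E:key} to $u$ and the functions $\chi_k$ of (f3). Since $\langle Pu,J_pu\rangle$ and $|u|^p$ are integrable, letting $k\to\infty$ gives $\RE(Pu,J_pu)\ge0$. By H\"older's inequality,
\begin{equation}\label{E:apriori}
\|u\|_p\le\|(1+\hmax)u\|_p,\qquad u\in\dom(\hmax).
\end{equation}
By lemma~\ref{L:dual} the same argument applies to $P'$ in $L^q_\mu(\vbn)$, so $1+H'_{q,\max}$ is injective. Its kernel is the annihilator of the range of $1+\hmin$, and hence that range is dense. By \eqref{E:apriori}, $1+\overline{\hmin}$ has closed range, so it is onto. Its extension $1+\hmax$ is injective, which forces $\overline{\hmin}=\hmax$.

The continuity of $J_p$ now shows that $(\hmax u,J_pu)\in\Sigma_\omega$ on all of $\dom(\hmax)$. Thus (c) follows from (f1). \qed

\section{Proof of Part (ii) of Theorem~\ref{T:main}}\label{S:ii}

Put $s=1/p+\sigma\le1$ and $k=h+\lambda-\lambda_0$. The condition on $\lambda$ gives $k\ge1$ and
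\[
|dk|\le\gamma\big(h^{3/2}+(\lambda-\lambda_0)^{3/2}\big)\le\gamma k^{3/2}.
\]
The expression $P+\lambda-k=P-h+\lambda_0$ satisfies $S_p(\omega,0)$. Let $u\in\vcomp$, and apply \eqref{E:key} to this expression with a function $\chi$ equal to $k^{p\sigma/2}$ near $\supp u$. On $\supp u$ we have $\chi^2=k^{ps-1}$ and $|d\chi|^2\le\frac14p^2\sigma^2\gamma^2k^{ps}$. We obtain
\begin{align*}
\Big(1-\frac{\sigma^2\gamma^2}{\cos^2\omega}\Big)\|k^su\|_p^p
&\le\RE\int k^{ps-1}\langle(P+\lambda)u,J_pu\rangle\\
&\le\|k^{s-1}(P+\lambda)u\|_p\,\|k^su\|_p^{p-1}.
\end{align*}
Since $k^{s-1}\le1$ and $h\le k$, this proves \eqref{E:coercive} on $\vcomp$. As $h\ge0$, the expression $P$ also satisfies $S_p(\omega,\lambda_0)$. By part (i), $\vcomp$ is a core for $\hmax$, and Fatou's lemma extends \eqref{E:coercive} to $\dom(\hmax)$. \qed

\section{Proof of Theorem~\ref{T:hardy}}\label{S:hardy}

\subsection{Proof of Part (i)}
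Let $u\in\vcomp$, $r=|u|$ and $w=r^{p/2}$. By lemma~\ref{L:trunc}(a), the test functions $\eta(r/\vep)w$ converge to $w$ in $W^{1,2}$. Hence $Q_{h+\lambda}(w)$ and $Dw$ are defined, and \eqref{E:H} holds for $w$. On $\{u\ne0\}$ define a real one-form $\alpha$ by
\[
\langle\nabla_Yu,u\rangle=r\,Yr+ir^2\alpha(Y)\qquad\text{for all real vectors }Y.
\]
Then $|\nabla u|^2\ge|dr|^2+r^2|\alpha|^2$, with equality if $\vbn$ has rank one. On the same set,
\begin{align*}
\langle\nabla u,\nabla J_pu\rangle&=r^{p-2}\big(|\nabla u|^2+(p-2)|dr|^2\big)+i(p-2)r^{p-1}\langle\alpha,dr\rangle,\\
\langle\nabla_Xu,J_pu\rangle&=r^{p-1}Xr+ir^p\alpha(X).
\end{align*}
We have $r^{p-2}|dr|^2=4p^{-2}|dw|^2$ and $r^{p-1}dr=2p^{-1}w\,dw$, while $-2\int wXw=\int(\div_\mu X)w^2$. By lemma~\ref{L:trunc}(b), the number $z=((P^\nabla+\lambda)u,J_pu)$ therefore satisfies
\begin{equation}\label{E:reim}
\RE z\ge Q_{h+\lambda}(w)+\|w\alpha\|_2^2,\qquad\IM z=(w\alpha,Dw),
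\end{equation}
where $w\alpha$ is extended by zero. The first relation is an equality if $\vbn$ has rank one and $V=h$. By \eqref{E:H} we have $\RE z\ge0$ and
\[
|\IM z|\le2\tan\omega\,\|w\alpha\|_2\,Q_{h+\lambda}(w)^{1/2}\le\tan\omega\,\RE z .
\]
Thus $S_p(\omega,\lambda)$ holds, and theorem~\ref{T:main}(i) applies. \qed

\subsection{Proof of Part (ii)}
For a positive integer $j$, call a real $w\in\mcomp$ \emph{$j$-bad} if
\[
\|Dw\|_2^2>4j^2Q_{h+j}(w).
\]
A function which is not $j$-bad is not $l$-bad for any $l\ge j$.

We claim that for each $j$ and each compact $K$ there is a $j$-bad function supported in $M\setminus K$. Suppose not. Choose smooth real $\chi_1,\chi_2$ such that $\chi_1^2+\chi_2^2=1$, $\chi_1$ has compact support, and $\chi_2=0$ near $K$. The coefficients $h$, $X$ and $\div_\mu X$ are bounded on $\supp\chi_1$. So there is $l\ge j$ such that, for every real $w\in\mcomp$, neither $\chi_1w$ nor $\chi_2w$ is $l$-bad. Using $\chi_1d\chi_1+\chi_2d\chi_2=0$, we get
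\[
\|Dw\|_2^2\le\sum_{i=1}^2\|D(\chi_iw)\|_2^2\le4l^2\sum_{i=1}^2Q_{h+l}(\chi_iw)\le4l^2Q_{h+l+C}(w),
\]
where $C=\frac4{pq}\sup(|d\chi_1|^2+|d\chi_2|^2)$. This is \eqref{E:H}, contrary to the hypothesis, and the claim follows.

We can therefore choose $j$-bad functions $w_j$ whose supports are disjoint and leave every compact set. If $w$ is $j$-bad, then so is $\eta(|w|/\vep)|w|$ for small $\vep$. Indeed, these functions tend to $|w|$ in $W^{1,2}$, and passing from $w$ to $|w|$ changes neither $\|Dw\|_2$ nor $Q_{h+j}(w)$. So we may assume that $w_j\ge0$ and that $u_j=w_j^{2/p}$ is smooth.

Put $\alpha_j=\eta(w_j/\vep_j)\,Dw_j/(2jw_j)$, a smooth real one-form supported in $\supp w_j$. Since $Dw_j$ vanishes where $w_j$ does, $w_j\alpha_j\to Dw_j/(2j)$ in $L^2$ as $\vep_j\to0$. Consequently
\[
(w_j\alpha_j,Dw_j)-j\big(Q_{h+j}(w_j)+\|w_j\alpha_j\|_2^2\big)\longrightarrow\frac{\|Dw_j\|_2^2}{4j}-jQ_{h+j}(w_j)>0 .
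\]
Fix $\vep_j$ so that the left side is positive, and take $\nabla=d+i\sum_j\alpha_j$ and $V=h$. The one-form attached to $u_j$ in the proof of part (i) is $\alpha_j$. By the equality case of \eqref{E:reim}, $z_j=((P^\nabla+j)u_j,J_pu_j)$ satisfies $\IM z_j>j\RE z_j$. Thus $S_p(\arctan j,j)$ fails for every $j$, and so does every condition $S_p(\omega,\lambda)$. The assertion follows from theorem~\ref{T:main}(i). \qed

\section{Proof of Corollary~\ref{C:pointwise}}\label{S:cor}

We put $U=|d\phi|^2$ when working under (A4), and $U=0$ when working under (A4$'$). In both cases, for real $w\in\mcomp$,
\begin{align}
\|Dw\|_2&\le\frac{2|p-2|}p\|dw\|_2+\kappa\Big(\int(U+h+\beta_2)w^2\Big)^{1/2},\label{E:Dbound}\\
Q_{h+\beta_1/p}(w)&\ge\frac4{pq}\|dw\|_2^2+\Big(1-\frac\theta p\Big)\int hw^2.\label{E:Qbound}
\end{align}

\subsection{Proof of Part (i)}
Integration by parts gives $2\int w\langle dw,d\phi\rangle=\int(\Delta\phi+|d\phi|^2)w^2$. Under (A2$'$), expanding $\|dw-\frac12(1-a)w\,d\phi\|_2^2\ge0$ therefore yields
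\begin{equation}\label{E:hardy}
\frac{(1-a)^2}4\int|d\phi|^2w^2\le\|dw\|_2^2+\frac{(1-a)b}2\int(1+h)w^2 .
\end{equation}
So under either set of hypotheses, \eqref{E:Dbound} gives
\begin{equation}\label{E:Dbound2}
\|Dw\|_2^2\le C\Big(\|dw\|_2^2+\int(1+h)w^2\Big).
\end{equation}
Together with \eqref{E:Qbound} and $\theta<p$, this implies \eqref{E:H} for suitable $\omega$ and $\lambda$. Apply theorem~\ref{T:hardy}(i). \qed

\subsection{Proof of Part (ii)}
We first show that for all large $\lambda$,
\begin{equation}\label{E:U}
\|Uu\|_p\le2pq\,\|(P^\nabla+\lambda)u\|_p,\qquad u\in\vcomp.
\end{equation}
This intermediate estimate also appears in \cite{SY,MS}. It is trivial if $U=0$, so assume (A2) and (A4). Then \eqref{E:hardy} holds with $a>0$ as small as we like and with $1$ in place of $1+h$. Hence $\int Uw^2\le5\|dw\|_2^2+C\|w\|_2^2$. With $t_0=2/(3pq)$ and $\lambda_0$ large, \eqref{E:Qbound} gives
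\[
Q_{h-t_0U+\lambda_0}(w)\ge t_0\|dw\|_2^2+\Big(1-\frac\theta p\Big)\int hw^2+\|w\|_2^2 .
\]
By \eqref{E:Dbound2} and theorem~\ref{T:hardy}(i), $P^\nabla-t_0U$ satisfies $S_p(\omega_0,\lambda_0)$ for some $\omega_0<\pi/2$. By (A2), $|dU|\le2|\hess\phi||d\phi|\le\vep U^{3/2}+C'_\vep$ for every $\vep>0$. We may thus apply theorem~\ref{T:main}(ii) to the function $t_0U$ and the exponent $1/q$, with the factor on the left of \eqref{E:coercive} at least $3/4$. This gives \eqref{E:U}.

Now put
\[
\delta=\frac{\sigma\kappa\gamma}2,\qquad t=1-\frac\theta p-\delta\ge c_\sigma>0,\qquad\widetilde P=P^\nabla+\delta U .
\]
The potential of $\widetilde P-th$ is at least $\tilde h=(1-t)h+\delta U$. With $\lambda_1=\beta_1/p+\delta\beta_2$, inequality \eqref{E:Qbound} gives
\[
Q_{\tilde h+\lambda_1}(w)\ge\frac4{pq}\|dw\|_2^2+\delta\int(U+h+\beta_2)w^2 .
\]
By \eqref{E:Dbound} and the Cauchy--Schwarz inequality,
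\[
\|Dw\|_2^2\le\Big(\frac{(p-2)^2}{p-1}+\frac{2\kappa}{\sigma\gamma}\Big)Q_{\tilde h+\lambda_1}(w),
\]
and this is also true when $\kappa=0$. Hence $\widetilde P-th$ satisfies $S_p(\omega,\lambda_1)$ with
\[
\frac1{\cos^2\omega}=\frac{pq}4+\frac\kappa{2\sigma\gamma}.
\]
The function $th$ satisfies (A5) with $\gamma t^{-1/2}$ in place of $\gamma$, and $1-\sigma^2\gamma^2/(t\cos^2\omega)=c_\sigma/t>0$. With $s=1/p+\sigma$, theorem~\ref{T:main}(ii) and \eqref{E:U} give
\[
c_\sigma t^{s-1}\|h^su\|_p\le\|(P^\nabla+\lambda)u\|_p+\delta\|Uu\|_p\le(1+pq\sigma\kappa\gamma)\|(P^\nabla+\lambda)u\|_p
\]
for $u\in\vcomp$ and large $\lambda$. By part (i) this extends to $\dom(\hmax)$. For $\sigma=1/q$ we have $s=1$, and we obtain the stated constants. \qed

\subsection{Proof of Part (iii)}
We use the familiar H\"older argument for $p\le2$; compare~\cite{CD}. Let $W=1+|d\phi|^2+h$, so that $|dW|\le CW^{3/2}$ and $|X|+|d\phi|\le CW^{1/2}$. Let $u\in\vcomp$ and $f=(P^\nabla+\lambda)u$, with $\lambda>0$ large. Parts (i) and (ii) and \eqref{E:U} give $\|Wu\|_p\le C\|f\|_p$. Put $I=\int_{\{u\ne0\}}W^{p-1}|u|^{p-2}|\nabla u|^2$. Pairing $f$ with $W^{p-1}J_pu$ and using lemma~\ref{L:trunc}(b), we get
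\[
(p-1)I\le\|f\|_p\|Wu\|_p^{p-1}+C\int W^{p-1/2}|u|^{p-1}|\nabla u| .
\]
The last integral is at most $I^{1/2}\|Wu\|_p^{p/2}$, so $I\le C\|f\|_p^p$. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, H\"older's inequality gives
\[
\|W^{1/2}\nabla u\|_p^p\le I^{p/2}\|Wu\|_p^{p(2-p)/2}\le C\|f\|_p^p .
\]
The bounds for $Wu$ and $W^{1/2}\nabla u$ extend from the core $\vcomp$ to $\dom(\hmax)$. They control the last three terms of \eqref{E:OU}, and hence the first. \qed

\section{Proof of Theorem~\ref{T:sharp}}\label{S:sharp}

On $\RR$, with coordinate $t$, choose disjoint intervals $I_j=[t_j-1,t_j'+1]$ with $0<t_1<t_2<\cdots$ and $t_j'=t_j+2j+4$. Choose a smooth $h\ge1$ such that $|(\log h)'|\le\gamma$, $h=1$ outside $\bigcup_j[t_j,t_j']$, and
\[
h(t)\ge e^{\gamma(t-t_j-1)}\qquad\text{for }t_j\le t\le t_j+j .
\]
Let $g=h^{-1}dt^2$. Both ends have infinite length, so $(\RR,g)$ is isometric to the Euclidean line. We have $|dh|=h^{1/2}|h'|\le\gamma h^{3/2}$. Put
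\[
\phi=\tfrac12\log h,\qquad\beta=2\sin\omega\tan\omega,\qquad X=-\beta h\,\partial_t,\qquad V=(1+\sin^2\omega)h .
\]
Then $d\mu=h^{-1}dt$, $\div_\mu X=0$, $X^\flat=-\beta\,dt$, and
\[
Pu=h\big(-u''+\beta u'+(1+\sin^2\omega)u\big).
\]
The potential of $P-h$ is $h\sin^2\omega$. For real test functions $w$ we have $\int ww'\,dt=0$, and so
\begin{align*}
\|Dw\|_2^2&=\int\Big(\frac{2(p-2)}pw'+\beta w\Big)^2dt\\
&=4\tan^2\omega_p\int\frac4{pq}w'^2\,dt+4\tan^2\omega\int\sin^2\omega\;w^2\,dt
\le4\tan^2\omega\;Q_{h\sin^2\omega}(w).
\end{align*}
Also $Q_{h\sin^2\omega}\ge0$. By theorem~\ref{T:hardy}(i), $P-h$ satisfies $S_p(\omega,0)$.

Since $\beta\cos\omega=2\sin^2\omega$, we have $Pe^{-t\cos\omega}=0$. Take $\chi_j\in C_c^\infty(\RR)$ supported in $I_j$ and equal to $1$ on $[t_j,t_j']$, with $C^2$-norms bounded independently of $j$. Let $u_j=\chi_je^{-(t-t_j)\cos\omega}$. Then $\|u_j\|_p$ is bounded because $h\ge1$. The norms $\|Pu_j\|_p$ are bounded because $Pu_j$ is supported in the two end intervals of $I_j$, where $h=1$. On the other hand, $\sigma\gamma=\cos\omega$ gives
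\[
\|h^{1/p+\sigma}u_j\|_p^p\ge\int_0^je^{p\sigma\gamma(t-1)}e^{-pt\cos\omega}\,dt=je^{-p\cos\omega}\longrightarrow\infty .
\]
By the closed graph theorem, multiplication by $h^{1/p+\sigma}$ does not map $\dom(\hmax)$ into $L^p_\mu$. \qed

\section{Proof of Theorem~\ref{T:counter}}\label{S:counter}

\subsection{The Vector Field}
Let $x=4\arctan e^r\in(0,2\pi)$. Then $dx/dr=2/\cosh r=e^{-\phi}=a(x)$, where
\[
a(x)=2\sin(x/2)=|1-e^{ix}| .
\]
This identifies $M$ with $\TT^2\setminus\{x=0\}$, and
\[
d\mu=dx\,dy,\qquad L=-\partial_xa^2\partial_x-\partial_y^2 .
\]
Define
\[
\Theta(x,y)=\sum_{j=0}^\infty\big(1-\eta(2^ja(x))\big)2^{-j}\sin(4^jy),\qquad X=\Theta_y\partial_x-\Theta_x\partial_y .
\]
The sum is locally finite on $M$. So $X$ is smooth on $M$, and $\div_\mu X=0$.

Let $\Theta_m$ be the partial sum over $j\le m$, and let $X_m$ be the corresponding vector field. Both are smooth on all of $\TT^2$, as is $a^2$. On $\TT^2$ consider the elliptic operators
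\[
P_m=-\partial_x(a^2+4^{-m})\partial_x-\partial_y^2-X_m,\qquad\dom(P_m)=W^{2,2}(\TT^2).
\]
The operator $-P_m$ generates a positive semigroup $T_m$ with $T_m(t)1=1$. Since $X_m$ is divergence free, $T_m$ is contractive on every $L^p(\TT^2)$. If $u$ is the sum of a constant and an element of $\mcomp$, then
\begin{equation}\label{E:consistent}
P_mu=Pu-4^{-m}u_{xx}\qquad\text{for large }m .
\end{equation}

\subsection{A Uniform Resolvent Estimate}
In the rest of this section $\|\cdot\|$ is the $L^2$-norm on $\TT^2$ or on $\TT$. We write $u=(2\pi)^{-1/2}\sum_{n\in\mathbb Z}u_n(y)e^{inx}$ and put
\[
N(u)=\sum_n|n|^{4/3}\|u_n\|^2,\qquad E(u)=\|au_x\|^2+4^{-m}\|u_x\|^2+\|u_y\|^2+\|u\|^2 .
\]

\begin{lemma}\label{L:shear}
There is an absolute constant $C$ such that for all $m\ge0$, $\tau\in\RR$ and $u\in W^{2,2}(\TT^2)$,
\[
E(u)+N(u)+|\tau|\|u\|^2\le C\|(P_m+1+i\tau)u\|\,\|u\| .
\]
\end{lemma}

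\begin{proof}
We may assume that $u$ is smooth. All constants below are absolute. Put $f=(P_m+1+i\tau)u$, $F=\|f\|\|u\|$ and $N=N(u)$. As $X_m$ is real and divergence free,
\begin{equation}\label{E:energy}
E(u)=\RE(f,u)\le F .
\end{equation}

\emph{Step 1: reduction to a shear flow.} Let $\Psi(y)=\sum_{j=0}^m2^{-j}\sin(4^jy)$ and $b=\Psi'=\sum_{j=0}^m2^j\cos(4^jy)$. Only terms with $2^{-j}<a$ contribute to $\Theta_m-\Psi$, so $|\Theta_m-\Psi|\le2a$. For smooth $v$, integration by parts gives
\[
|((X_m-b\partial_x)u,v)|=\Big|\int(\Theta_m-\Psi)(u_y\bar v_x-u_x\bar v_y)\Big|\le2E(u)^{1/2}E(v)^{1/2}.
\]
Pairing $f$ with $v$ and using \eqref{E:energy}, we conclude that
\begin{equation}\label{E:test}
\Big|\sum_n\int_\TT(nb-\tau)u_n\bar v_n\,dy\Big|\le\|f\|\|v\|+3F^{1/2}E(v)^{1/2}.
\end{equation}
We will use two elementary bounds. For a smooth periodic function $G$,
\begin{equation}\label{E:osc}
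\Big|\int_\TT G'|u_n|^2dy\Big|\le2\|G\|_\infty\|u_n\|\|u_n'\|,
\end{equation}
and by \eqref{E:energy}, $\sum_n|n|^{2/3}\|u_n\|\|u_n'\|\le N^{1/2}F^{1/2}$.

\emph{Step 2: an upper bound for $|\tau|\|u\|^2$.} Suppose $8^J\le|n|<8^{J+1}$. The part of $b$ with $j\le J$ is bounded by $2^{J+1}$, and the rest has a periodic primitive bounded by $2^{-J}$. Hence
\[
\Big|n\int_\TT b|u_n|^2dy\Big|\le2|n|^{4/3}\|u_n\|^2+4|n|^{2/3}\|u_n\|\|u_n'\| .
\]
Taking $v=u$ in \eqref{E:test}, we obtain
\begin{equation}\label{E:tau}
|\tau|\|u\|^2\le4F+2N+4N^{1/2}F^{1/2}\le4N+6F .
\end{equation}

\emph{Step 3: low and high frequencies.} Let $j_0\ge0$ be the least integer with $16^{j_0}\ge|\tau|/128$. Let $N_1$ be the part of the sum $N$ over $8^{j_0}\le|n|<8^{m+1}$, a range which may be empty. If $0<|n|<8^{j_0}$, then $j_0\ge1$ and $|n|^{4/3}<16^{j_0}<|\tau|/8$. If $|n|\ge8^{m+1}$, then $|n|^{4/3}\le4^{-m}n^2$. Thus $N\le N_1+\frac18|\tau|\|u\|^2+E(u)$, and \eqref{E:energy} and \eqref{E:tau} give
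\begin{equation}\label{E:N1}
N\le2N_1+4F .
\end{equation}

\emph{Step 4: intermediate frequencies.} Fix a smooth odd function $\varrho$ whose restriction to $[0,\infty)$ takes values in $[0,1]$, equals $1$ on $[1,8]$, and is supported in $[1/2,16]$. Define $v$ by
\[
v_n=g_nu_n,\qquad g_n(y)=\sum_{j_0\le j\le m}\varrho(8^{-j}n)\cos(4^jy).
\]
A term of $g_n$ is nonzero only if $|n|/16\le8^j\le2|n|$, which happens for at most two values of $j$. Therefore
\[
|g_n|\le2,\qquad|g_n'|\le C|n|^{2/3},\qquad|n-1|\,|g_n-g_{n-1}|\le C,
\]
the last bound following from the mean value theorem in the variable $n$. Since $a=|1-e^{ix}|$, we have $\|av_x\|^2=\sum_n\|nv_n-(n-1)v_{n-1}\|^2$, and likewise for $u$. Moreover,
\[
nv_n-(n-1)v_{n-1}=g_n\big(nu_n-(n-1)u_{n-1}\big)+(n-1)(g_n-g_{n-1})u_{n-1}.
\]
It follows that $\|av_x\|\le C(\|au_x\|+\|u\|)$. We also have $\|v\|\le2\|u\|$, $\|v_x\|\le2\|u_x\|$ and $\|v_y\|^2\le C(\|u_y\|^2+N)$. Hence
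\begin{equation}\label{E:Ev}
E(v)\le C(F+N).
\end{equation}

For $j\le m$, expand $b(y)\cos(4^jy)$ into cosines. The constant term is $2^{j-1}$. The other terms coming from $2^l\cos(4^ly)$ have amplitude $2^{l-1}$ and frequency at least $\frac34\,4^{\max\{j,l\}}$. So $b\cos(4^jy)-2^{j-1}$ has a periodic primitive bounded by $C\sum_l2^l4^{-\max\{j,l\}}\le C2^{-j}$. By \eqref{E:osc},
\begin{multline*}
\operatorname{sgn}(n)\int_\TT(nb-\tau)\cos(4^jy)|u_n|^2dy\\
\ge2^{j-1}|n|\,\|u_n\|^2-C\big(2^{-j}|n|+4^{-j}|\tau|\big)\|u_n\|\|u_n'\| .
\end{multline*}
If $j\ge j_0$ and $\varrho(8^{-j}n)\ne0$, then $|\tau|\le128\cdot16^j$, so the expression in parentheses is at most $C|n|^{2/3}$. If $8^j\le|n|<8^{j+1}$, then $|\varrho(8^{-j}n)|=1$ and $2^{j-1}|n|\ge\frac14|n|^{4/3}$. Multiply the last inequality by $|\varrho(8^{-j}n)|$ and sum over $n$ and $j_0\le j\le m$. With \eqref{E:test} and \eqref{E:Ev} this gives
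\[
\tfrac14N_1\le CN^{1/2}F^{1/2}+\sum_n\int_\TT(nb-\tau)u_n\bar v_n\,dy\le C\big(F+N^{1/2}F^{1/2}\big).
\]
By \eqref{E:N1} we get $N\le CF$. The lemma now follows from \eqref{E:energy} and \eqref{E:tau}.
\end{proof}

\subsection{Proof of Part (i) of Theorem~\ref{T:counter}}
By lemma~\ref{L:shear}, the contractions $(1+P_m)^{-1}$ map the unit ball of $L^2(\TT^2)$ into a fixed set $\{u\colon\|u\|^2+\|u_y\|^2+N(u)\le C\}$. This set is compact in $L^2(\TT^2)$. By a diagonal argument, a subsequence of $(1+P_m)^{-1}$ converges strongly to an operator $R$. By \eqref{E:consistent}, $R(1+P)u=u$ for $u\in\mcomp$, so $R$ has dense range.

The second Trotter--Kato theorem \cite[Theorem III.4.9]{EN} states that if the resolvents at $1$ of a sequence of contraction semigroups converge strongly to an operator $R$ with dense range, then the semigroups converge strongly to a $C_0$-semigroup whose resolvent at $1$ is $R$. Let $T$ be this limit of the $T_m$, and let $-A$ be its generator. Then $A$ extends $H_{2,\min}$. Each $T(t)$ is positive, fixes $1$, and is contractive in every $L^p$-norm, since these properties pass to the limit.

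Taking Laplace transforms shows that the resolvents converge strongly in the open right half-plane. So lemma~\ref{L:shear} gives $\|(A+1+i\tau)^{-1}\|\le C/|\tau|$. For $\xi>0$, the resolvent identity and contractivity then give $\|(A+1+\xi+i\tau)^{-1}\|\le2C/|\tau|$. Hence $T$ is analytic on $L^2$; see \cite[Theorem II.4.6]{EN}. By Stein interpolation with $L^1$ and $L^\infty$, it is an analytic $C_0$-semigroup on each $L^p$ with $1<p<\infty$. For $u\in\mcomp$ the identity $T(t)u-u=-\int_0^tT(s)Pu\,ds$ holds in $L^p$, so the generator in $L^p$ extends $-\hmin$. \qed

\subsection{Proof of Part (ii) of Theorem~\ref{T:counter}}
Since $\sum_{n\ne0}|n|^{-4/3}<\infty$, every smooth $v$ on $\TT^2$ satisfies
\[
\Big|\int_\TT v(0,y)\,dy\Big|^2\le\Big(\sum_n\|v_n\|\Big)^2\le C\big(\|v\|^2+N(v)\big).
\]
Take $v=1-u$ with $u\in\mcomp$, so that $v(0,y)=1$. Apply lemma~\ref{L:shear} with $\tau=0$ and let $m\to\infty$, using \eqref{E:consistent}. We find $c>0$ such that
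\[
\|1-u\|+\|Pu\|\ge c\qquad\text{for all }u\in\mcomp .
\]
The measure $\mu$ is finite and $P1=0$. So for $p\ge2$ the constant $1$ belongs to $\dom(\hmax)$ but not to $\dom(\overline{\hmin})$.

Let $p<2$. If $\overline{\hmin}=\hmax$, then taking adjoints gives $H'_{q,\max}=\overline{H'_{q,\min}}$. The reflection $x\mapsto2\pi-x$ preserves $\mu$, $a$ and $\Theta$, so it carries $P'=L+X$ to $P=L-X$. This contradicts the case of the exponent $q>2$. \qed

\end{document}
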